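# A short proof of the Cauchy–Born and Griffith limits for Lennard-Jones chains with finite range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäffner and Schlömerkemper proved two Γ-convergence theorems for atomic chains with Lennard-Jones type interactions of arbitrary finite range. In the bulk scaling the limit is the convexified Cauchy–Born energy, and in the surface scaling it is Griffith's fracture energy. We give short, self-contained proofs of both. The proofs use no density argument, no relaxation or semicontinuity theorem in $BV$ or $SBV$, and no earlier Γ-convergence result. They also show that two of the original hypotheses are unnecessary.

## 1. The theorems

Fix $K\ge2$, $\ell\in\mathbb R$, potentials $J_1,\dots,J_K:\mathbb R\to(-\infty,+\infty]$, a number $\gamma>0$, and weights $c_2,\dots,c_K>0$ with sum $1$. Put $J_{CB}=\sum_{j=1}^KJ_j$ and, for $2\le j\le K$,
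$$
\psi_j=J_j+c_jJ_1,\qquad J_{0,j}(t)=J_j(t)+\frac{c_j}{j}\inf\Big\{\sum_{s=1}^jJ_1(t_s):\ \sum_{s=1}^jt_s=jt\Big\}.
$$
Thus $J_{0,j}\le\psi_j$ and $\sum_{j=2}^K\psi_j=J_{CB}$. We write $h^{**}$ for the lower semicontinuous convex envelope of $h$, and $a\wedge b=\min\{a,b\}$.

Let $\mathcal A_n$ be the set of continuous $u:\mathbb R\to\mathbb R$ that are affine on each *cell* $I_i=[\frac in,\frac{i+1}n)$ and satisfy $u(x+1)=u(x)+\ell$. For a sequence of *strains* $z=(z_i)$, let
$$
z_{i,j}=(z_i+\dots+z_{i+j-1})/j
$$
be its mean over the *window* $\{i,\dots,i+j-1\}$. For $u,v\in\mathcal A_n$ define
$$
H_n(u)=\frac1n\sum_{i=0}^{n-1}\sum_{j=1}^KJ_j(z_{i,j}),\qquad\text{where } z_i=u'|_{I_i},
$$
$$
E_n(v)=\sum_{i=0}^{n-1}\sum_{j=1}^K\big(J_j(z_{i,j})-J_j(\gamma)\big),\qquad\text{where } z_i=\gamma+n^{-1/2}v'|_{I_i}.
$$
Both functionals are $+\infty$ elsewhere on $L^1_{\rm loc}(\mathbb R)$, and all Γ-limits are taken in this space. Let $BV^\ell$ be the set of $u\in BV_{\rm loc}(\mathbb R)$ with $u(x+1)=u(x)+\ell$. We use left-continuous representatives and write $Du=u'\,dx+D^su$.

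The hypotheses are as follows.

**(H0)** Each $J_j$ is bounded below, continuous on its domain, and finite and $C^2$ on $(0,\infty)$. Moreover $J_j(t)\to0$ as $t\to+\infty$, and $J_j(t)/|t|\to+\infty$ as $t\to-\infty$.

**(H1)** $J_{0,j}^{**}(t)=\psi_j(t\wedge\gamma)$ for all $t$ and $2\le j\le K$.

**(H2)** The potentials are lower semicontinuous, and for $2\le j\le K$:

- $\gamma$ is the unique minimizer of $J_{0,j}$, and $\liminf_{t\to+\infty}J_{0,j}(t)>J_{0,j}(\gamma)$;
- $J_{0,j}=\psi_j$ near $\gamma$, and $\psi_j''(\gamma)>0$;
- the infimum defining $J_{0,j}(\gamma)$ is attained only at $(\gamma,\dots,\gamma)$.

**Theorem 1** ([SS, Theorem 3.1]). *Under (H0) and (H1), $H_n$ Γ-converges to*
$$
H(u)=\begin{cases}\int_0^1J_{CB}^{**}(u')\,dx&\text{if }u\in BV^\ell\text{ and }D^su\ge0,\\ +\infty&\text{otherwise.}\end{cases}
$$

For the second theorem, set $\alpha=\frac12J_{CB}''(\gamma)$ and
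$$
\beta=2B-\sum_{j=1}^KjJ_j(\gamma),\qquad B=\inf\sum_{i\ge0}\sum_{j=1}^K\big(J_j(z_{i,j})-J_j(\gamma)\big).
$$
The infimum runs over real sequences $(z_i)_{i\ge0}$ that are eventually equal to $\gamma$. Let $N(v)$ be the number of jumps of $v$ in $[0,1)$.

**Theorem 2** ([SS, Theorem 4.2]). *Under (H0) and (H2), $E_n$ Γ-converges to*
$$
E(v)=\begin{cases}\alpha\int_0^1|v'|^2dx+\beta N(v)&\text{if }v\in BV^\ell\text{ is piecewise }H^1\text{ with only upward jumps},\\ +\infty&\text{otherwise.}\end{cases}
$$
*If $\ell>0$, then $\lim_n\inf E_n=\min E=\min\{\alpha\ell^2,\beta\}$.*

**Relation to the hypotheses of [SS].** Their (i)–(iv) imply (H0). Hypothesis (H1) is the envelope identity that their Theorem 3.1 assumes and uses on all of $\mathbb R$. The three conditions listed in (H2) follow from their (v), (vi) and (viii).

Lower semicontinuity is tacit in [SS], and Section 6.3 shows that their Theorem 4.2 needs a convention of this kind. We use neither their convex comparison function $\Psi$ nor their hypothesis (vii). Section 6.1 verifies all our hypotheses for the classical Lennard-Jones potentials.

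## 2. Previous work and what is new

The bulk limit for nearest neighbours goes back to [BDG, BG1]. Braides and Gelli [BG2] treated finite range, with a density given by an asymptotic cell formula that is explicit for $K=2$. The Griffith limit is due to Braides, Lew and Ortiz [BLO], under hypotheses that exclude Lennard-Jones pair potentials when $K>2$ (see [SS, Remark 4.5]). Boundary layers for $K=2$ were studied in [BC, SSZ].

Theorems 1 and 2 are due to Schäffner and Schlömerkemper [SS], whose proofs are the simplest I know of. Later work goes in other directions:

- [LNSS] obtains the bulk limit for random chains, with a cell formula and a relaxation theorem in $BV$.
- [LS] obtains the Griffith limit for random nearest-neighbour chains, using the $SBV$ closure theorem.
- [JKST] studies ground states and surface energies, also for infinite range, under assumptions on the shape of the potential.

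The contribution of this paper is the proof, which replaces the following steps.

| Step | In [SS] | Here |
|---|---|---|
| Bulk lower bound | Sublattice interpolations and a semicontinuity theorem in $BV$ | Truncate the derivative at $\gamma$ and take a weak $L^1$ limit |
| Bulk upper bound | Two model cases, density and relaxation, then two more approximations for the boundary condition | One formula for every $u$, and Vitali's theorem |
| Griffith compactness and elastic bound | A coercivity lemma and the Γ-convergence theory of truncated parabolas | Remove boundedly many cells and take a weak $L^2$ limit |
| Crack energy | Two boundary layers, a second boundary layer energy, and a conversion lemma | One chain containing an infinite bond |
| Griffith upper bound | Smooth functions constant near the jump, then density and relaxation | One construction for every $v$ |

The bulk upper bound rests on the observation that $J_{CB}^{**}$ is itself, up to a constant, a convex nonincreasing majorant of every $|J_j|$.

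We keep the splitting of the nearest-neighbour energy from [SS], since the hypotheses are phrased in terms of it. We also use three standard devices found there: placing excess length in a few bonds, cutting at windows of small energy, and inserting an almost optimal profile at a jump (see also [BLO]).

Otherwise we use only textbook analysis: Jensen's inequality, the theorems of Vitali, Helly and Dunford–Pettis, and weak compactness in $L^2$. We also use that $g\mapsto\int_0^1W(g)$ is weakly lower semicontinuous on $L^1$ if $W$ is convex, lower semicontinuous and bounded below (by the lemmas of Fatou and Mazur).

## 3. Notation and the splitting

Constants $C$ do not depend on $n$ and may change from line to line. For a sequence $z$ define
$$
e_i(z)=\sum_{j=2}^K\Big[J_j(z_{i,j})+\frac{c_j}j\sum_{s=0}^{j-1}J_1(z_{i+s})-\psi_j(\gamma)\Big].\tag{1}
$$
By definition of $J_{0,j}$, the $j$th bracket is at least $J_{0,j}(z_{i,j})-\psi_j(\gamma)$. Each index lies in $j$ windows of length $j$, and $\sum c_j=1$. Hence
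$$
\sum_ie_i(z)=\sum_i\sum_{j=1}^K\big(J_j(z_{i,j})-J_j(\gamma)\big).\tag{2}
$$
Here $i$ runs over a period if $z$ is periodic, and over $\mathbb Z$ if $z_i=\gamma$ for all but finitely many $i$.

Let $P_ng$ be the function equal on each cell to the mean of $g$ over that cell. Suppressing the dependence on $n$, let
$$
A_jg(x)=\frac1j\sum_{s=0}^{j-1}g\Big(x+\frac sn\Big).
$$
For $p=1,2$ and $g\in L^p_{\rm loc}$ we have $P_ng\to g$ in $L^p_{\rm loc}$. If $g_n\to g$ in $L^p_{\rm loc}$, then $A_jg_n\to g$ as well, by continuity of translations.

If $u\in\mathcal A_n$ has slopes $z_i$, then $A_ju\in\mathcal A_n$ has slopes $z_{i,j}$. So (1) and (2) give
$$
H_n(u)=\sum_{j=1}^K\int_0^1J_j\big((A_ju)'\big)\ \ge\ \sum_{j=2}^K\int_0^1J_{0,j}\big((A_ju)'\big).\tag{3}
$$

## 4. Proof of Theorem 1

Put $W_j=J_{0,j}^{**}$ and $W=\sum_{j=2}^KW_j$. By (H1), $W(t)=J_{CB}(t\wedge\gamma)$. A convex function that is bounded near $+\infty$ is nonincreasing, and this applies to $W_j$, $W$ and $J_{CB}^{**}$. Since $W$ is a convex lower semicontinuous minorant of $J_{CB}$,
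$$
W(t)\le J_{CB}^{**}(t)\le J_{CB}^{**}(t\wedge\gamma)\le J_{CB}(t\wedge\gamma)=W(t).
$$
So $W=J_{CB}^{**}$. All potentials are bounded below, so $|J_j|\le C+J_{CB}$. Since $J_{CB}$ equals $W$ on $(-\infty,\gamma]$ and is bounded on $[\gamma,\infty)$, we get
$$
|J_j|\le C+W\quad\text{on }\mathbb R,\qquad1\le j\le K.\tag{4}
$$

**Lower bound.** Let $u_n\to u$. We may assume that $H_n(u_n)$ has a finite limit. Then $u(x+1)=u(x)+\ell$ a.e. For $2\le j\le K$ put $g_{n,j}=(A_ju_n)'\wedge\gamma$. By (3) and (H1),
$$
H_n(u_n)\ge\sum_{j=2}^K\int_0^1W_j(g_{n,j}).
$$
Each $W_j$ is bounded below and superlinear at $-\infty$, and $g_{n,j}\le\gamma$. So the periodic functions $g_{n,j}$ are uniformly integrable. Along a subsequence they converge weakly in $L^1_{\rm loc}$ to some $g_j$.

The inequality $(A_ju_n)'\ge g_{n,j}$ passes to the limit. Thus $Du-g_j\,dx$ is a nonnegative distribution, and hence a measure. This shows that $u\in BV^\ell$, $D^su\ge0$ and $u'\ge g_j$. Since $W_j$ is convex, lower semicontinuous and nonincreasing,
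$$
\lim_nH_n(u_n)\ge\sum_{j=2}^K\int_0^1W_j(g_j)\ge\sum_{j=2}^K\int_0^1W_j(u')=H(u).
$$

**Upper bound.** Let $H(u)<\infty$. Put $g=u'\wedge\gamma$ and $\mu=Du-g\,dx\ge0$. Then $J_{CB}(g)=W(g)=W(u')$ is integrable on $(0,1)$.

Divide $[0,1)$ into $O(\sqrt n)$ blocks $L$, each made of $O(\sqrt n)$ consecutive cells. Define $u_n$ on $[0,1]$ by $u_n(0)=u(0)$ and
$$
u_n'=P_ng+\sum_Ln\,\mu(L)\,\mathbf 1_{\text{last cell of }L}.
$$
Then $u_n=u$ at the endpoints of all blocks, so $u_n$ extends to an element of $\mathcal A_n$. On a block $L$, both functions have variation at most $\int_L|g|+\mu(L)$. Hence $\|u_n-u\|_{L^1(0,1)}=O(n^{-1/2})$.

Fix $1\le j\le K$ and put $w_n=(A_ju_n)'$. On $(0,1)$ we have $w_n\ge A_jP_ng$, with equality outside a set of measure $O(n^{-1/2})$. So $w_n\to g$ in measure. By (4), the monotonicity of $W$, and Jensen's inequality,
$$
|J_j(w_n)|\le C+W(A_jP_ng)\le C+A_jP_n(W\circ g).
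$$
The right side converges in $L^1(0,1)$, so the functions $J_j(w_n)$ are uniformly integrable. Both $w_n$ and, by (4), $g$ take values a.e. in the domain of $J_j$, where $J_j$ is continuous. So $J_j(w_n)\to J_j(g)$ in measure. Vitali's theorem and the equality in (3) give
$$
H_n(u_n)\to\sum_{j=1}^K\int_0^1J_j(g)=H(u).\qquad\blacksquare
$$

## 5. Proof of Theorem 2

### 5.1. The local energy

Write $e_i(z)=f(z_i,\dots,z_{i+K-1})$ and $\boldsymbol\gamma=(\gamma,\dots,\gamma)\in\mathbb R^K$. By (2), $E_n(v)=\sum_{i=0}^{n-1}e_i(z)$. By (H2), every bracket in (1) is nonnegative, so $f\ge0=f(\boldsymbol\gamma)$. We need three further properties.

**(a)** *On each sublevel set of $f$, all coordinates are bounded below.*

Indeed, $f(t)\ge\frac{c_K}KJ_1(t_s)-C$ for every coordinate $t_s$.

**(b)** *If $f(t^m)\to0$, then $t^m\to\boldsymbol\gamma$.*

The coordinates of $t^m$ are bounded below by (a). Their mean is bounded above because $\liminf_{+\infty}J_{0,K}>\psi_K(\gamma)$. So $(t^m)$ is bounded. At any limit point, the bracket $j=K$ vanishes by lower semicontinuity. The mean of that point therefore minimizes $J_{0,K}$ and equals $\gamma$, and the point attains the infimum defining $J_{0,K}(\gamma)$. By (H2) the point is $\boldsymbol\gamma$.

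**(c)** *For small $\varepsilon>0$ put $\alpha_j^\varepsilon=\frac12\min_{|t-\gamma|\le\varepsilon}\psi_j''(t)>0$. If $z_i,\dots,z_{i+K-1}$ are all within $\varepsilon$ of $\gamma$, then*
$$
e_i(z)\ge\sum_{j=2}^K\alpha_j^\varepsilon(z_{i,j}-\gamma)^2.
$$

This is Taylor's formula for $J_{0,j}=\psi_j$ at its minimizer $\gamma$. Note that $\sum_j\alpha_j^\varepsilon\to\alpha$ as $\varepsilon\to0$.

### 5.2. A crack is an infinite bond

Set $J_j(+\infty)=0$. A *crack* is a sequence $\zeta=(\zeta_i)_{i\in\mathbb Z}$ with $\zeta_0=+\infty$, all other entries real, and all but finitely many entries equal to $\gamma$. Formulas (1) and (2) apply to cracks. Also $e_i(\zeta)\ge0$, as one sees by letting a finite $\zeta_0$ tend to $+\infty$. We claim that
$$
\beta=\inf_{\zeta\text{ a crack}}\ \sum_{i\in\mathbb Z}e_i(\zeta).\tag{5}
$$

To see this, sort the windows on the right side of (2). Those to the right of $0$ give the sum defining $B$. Those to the left of $0$ give the same sum for the reflected sequence. The $j$ windows of length $j$ that contain $0$ give $-J_j(\gamma)$ each. The two half-chains can be chosen independently, which proves (5).

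In particular $\beta\ge0$. Also $\beta<\infty$, because $B\le0$.

### 5.3. Compactness

Let $E_n(v_n)\le C$, possibly only along a subsequence. Let $z$ denote the strains of $v_n$; they depend on $n$. By (a), $z_i\ge-C$.

Fix $\varepsilon$ as in (c). Call the cell $I_i$ *good* if $z_i,\dots,z_{i+K-1}$ are all within $\varepsilon$ of $\gamma$, and *bad* otherwise. By (b), $e_i(z)$ is at least a fixed positive constant when $I_i$ is bad. So the number of bad cells per period is bounded.

For $2\le j\le K$ we have $(A_jv_n)'=\sqrt n\,(z_{i,j}-\gamma)$ on $I_i$. Write
$$
(A_jv_n)'=g_{n,j}+\sum_{I_i\text{ bad}}m_{i,j}\,n\mathbf 1_{I_i},\qquad m_{i,j}=\frac{z_{i,j}-\gamma}{\sqrt n}\ge-\frac C{\sqrt n},\tag{6}
$$
where $g_{n,j}$ vanishes on the bad cells. By (c) and $e_i\ge0$,
$$
e_i(z)\ge\sum_{j=2}^K\alpha_j^\varepsilon\int_{I_i}g_{n,j}^2\qquad\text{for every }i.\tag{7}
$$
So $g_{n,j}$ is bounded in $L^2(0,1)$. The masses $m_{i,j}$ in a period are bounded below, bounded in number, and sum to $\ell-\int_0^1g_{n,j}$. Hence they are bounded, and $(A_jv_n)'$ is bounded in $L^1(0,1)$.

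Since $v_n'\ge-C\sqrt n$ and $\int_0^1v_n'=\ell$, we also have
$$
\|v_n-A_jv_n\|_{L^1(0,1)}\le\frac Kn\|v_n'\|_{L^1(0,1)}=O(n^{-1/2}).
$$
By Helly's theorem, $(v_n)$ is precompact in $L^1_{\rm loc}$ after adding suitable constants.

Now suppose that $v_n\to v$. Pass to a subsequence along which:

- $g_{n,j}\rightharpoonup g_j$ weakly in $L^2(0,1)$;
- the number of bad cells per period is constant;
- the positions of the bad cells in $\mathbb R/\mathbb Z$ and their masses converge.

By (6), $Dv$ equals $g_j\,dx$ plus finitely many nonnegative point masses per period. Hence $v\in BV^\ell$ is piecewise $H^1$, all its jumps are upward, and $g_j=v'$ for every $j$.

Each jump point $x$ is a limit of bad cells whose masses $m_{i,2}$ have a positive limit. Therefore there are indices $k_n(x)$ with
$$
k_n(x)/n\to x,\qquad z_{k_n(x)}\to+\infty.\tag{8}
$$

### 5.4. Lower bound

Let $v_n\to v$. We may assume that $E_n(v_n)$ has a finite limit, and we pass to the subsequence of Section 5.3. Put $r=\lfloor\sqrt n\rfloor$. We claim that, for each jump point $x$,
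$$
\sum_{|i-k_n(x)|\le2r}e_i(z)\ge\beta-o(1).\tag{9}
$$

Shift indices so that $k_n(x)=0$. By the energy bound there are integers $a\in[-2r,-r]$ and $b\in[r,2r]$ with $e_a(z),e_b(z)\le C/r$. By (b), the strains in the two windows of length $K$ starting at $a$ and at $b$ tend to $\gamma$.

Define a crack $\zeta$ by setting $\zeta_0=+\infty$, $\zeta_i=z_i$ for the other indices with $a\le i<b+K$, and $\zeta_i=\gamma$ elsewhere. We compare its energy with that of $z$.

- For $a\le i\le b$, the expressions $e_i(\zeta)$ and $e_i(z)$ differ only in terms whose window contains $0$. There are boundedly many such terms. They vanish for $\zeta$. They tend to $0$ for $z$, because $z_0\to+\infty$ and all strains are bounded below.
- For $a-K<i<a$ and for $b<i<b+K$, all arguments of $e_i(\zeta)$ tend to $\gamma$, so $e_i(\zeta)\to0$.
- For all other $i$, $e_i(\zeta)=0$.

Thus $\sum_{i\in\mathbb Z}e_i(\zeta)=\sum_{i=a}^be_i(z)+o(1)$, and (5) gives (9).

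For large $n$, the index ranges in (9) for the different jump points in $[0,1)$ are disjoint modulo $n$. Their cells cover, modulo $1$, a set $U_n\subset[0,1)$ whose measure tends to $0$. So $g_{n,j}\mathbf 1_{[0,1)\setminus U_n}$ still converges weakly to $v'$ in $L^2(0,1)$. Using (9) on $U_n$ and (7) elsewhere, we obtain
$$
\lim_nE_n(v_n)\ge\beta N(v)+\sum_{j=2}^K\alpha_j^\varepsilon\int_0^1|v'|^2.
$$
Letting $\varepsilon\to0$ gives $\lim_nE_n(v_n)\ge E(v)$.

### 5.5. Upper bound

Let $E(v)<\infty$. Put $p_n=P_nv'$, and consider first the elastic strains $y_i=\gamma+n^{-1/2}p_n|_{I_i}$. By the Cauchy–Schwarz inequality, $|y_i-\gamma|^2\le\int_{I_i}|v'|^2$. Hence $\max_i|y_i-\gamma|\to0$ and $\sum_{i=0}^{n-1}|y_i-\gamma|^2\le C$.

The function $f$ is $C^2$ near its minimizer $\boldsymbol\gamma$, so $f(\boldsymbol\gamma+h)=Q(h)+o(|h|^2)$ for a quadratic form $Q$. Since $f(t,\dots,t)=J_{CB}(t)-J_{CB}(\gamma)$, we have $Q(1,\dots,1)=\alpha$. For fixed $s$, the translates $p_n(\cdot+s/n)$ converge to $v'$ strongly in $L^2(0,1)$. Therefore
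$$
\sum_{i=0}^{n-1}e_i(y)=\int_0^1Q\Big(p_n(x),\dots,p_n\big(x+\tfrac{K-1}n\big)\Big)dx+o(1)\ \longrightarrow\ \alpha\int_0^1|v'|^2.\tag{10}
$$

Fix a crack $\zeta$ of finite energy, and an integer $R$ such that $\zeta_s=\gamma$ for $|s|\ge R-K$. Let $n$ be large. At each jump point $x$, with jump $[v](x)>0$ and $k=\lfloor nx\rfloor$, set
$$
z_{k+s}=\zeta_s\quad(0<|s|\le R),\qquad z_k=\sqrt n\,[v](x)+\sum_{|s|\le R}y_{k+s}-\sum_{0<|s|\le R}\zeta_s.
$$
Put $z_i=y_i$ at all other indices.

The piecewise affine interpolant of $v$ has strains $y_i$, with $\sqrt n\,[v](x)$ added at each $k$. Near each jump we have changed $2R+1$ of these strains by $O(1)$ and kept their sum. So $z$ is the strain sequence of some $v_n\in\mathcal A_n$ that is uniformly within $O(n^{-1/2})$ of the interpolant. In particular $v_n\to v$.

For fixed $s$ and $j$ we have $J_j(z_{k+s,j})\to J_j(\zeta_{s,j})$. Indeed, there are three cases for the window $\{s,\dots,s+j-1\}$.

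- If it contains $0$, then $z_{k+s,j}\to+\infty=\zeta_{s,j}$.
- If it lies in $[-R,-1]$ or in $[1,R]$, then $z_{k+s,j}=\zeta_{s,j}$.
- Otherwise $\zeta=\gamma$ on the window, and $z_{k+s,j}\to\gamma$.

Hence $e_{k+s}(z)\to e_s(\zeta)$ for fixed $s$. Moreover $e_i(z)=e_i(y)$ unless $i$ is within $R+K$ of one of the indices $k$. All the $e_i$ are nonnegative, so (10) gives
$$
\limsup_nE_n(v_n)\le\alpha\int_0^1|v'|^2+N(v)\sum_{s\in\mathbb Z}e_s(\zeta).
$$
Let $\zeta$ run through a minimizing sequence in (5). A diagonal sequence is then a recovery sequence for $v$.

### 5.6. Minimum values

The energies are invariant under adding constants. So Γ-convergence and the compactness in Section 5.3 give $\inf E_n\to\min E$.

Let $\ell>0$. A competitor without jumps has energy at least $\alpha\ell^2$ by Jensen's inequality, with equality for $v(x)=\ell x$. A competitor with a jump has energy at least $\beta$, with equality for a step function with one jump of height $\ell$ per period. $\blacksquare$

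## 6. Complements

The proofs above do not depend on this section.

### 6.1. The classical potentials

Let $J_j(t)=J(jt)$, where $J(t)=k_1t^{-12}-k_2t^{-6}$ for $t>0$, $J(t)=+\infty$ for $t\le0$, and $k_1,k_2>0$. Hypothesis (H0) and lower semicontinuity are clear. We check the rest with the weights of [SS, Proposition 2.2].

The function $J$ has a single critical point $\rho$. It is strictly convex and decreasing on $(0,\rho]$, and strictly increasing on $[\rho,\infty)$. The function $J_{CB}$ has the same form as $J$. Its critical point $\gamma$ satisfies
$$
(\gamma/\rho)^6=\sum_{j=1}^Kj^{-12}\Big/\sum_{j=1}^Kj^{-6}\in(\tfrac12,1),
$$
so $\gamma<\rho<2\gamma$. The weights $c_j=-jJ'(j\gamma)/J'(\gamma)$ are therefore positive, and they sum to $1$ because $J_{CB}'(\gamma)=0$. Each $\psi_j$ again has the form of $J$, with critical point $\gamma$. In particular $\psi_j''(\gamma)>0$.

For $0<t\le\rho$, the tangent to $J$ at $t$ lies strictly below the graph of $J$ except at $t$. So the infimum defining $J_{0,j}(t)$ is attained only at $(t,\dots,t)$, and $J_{0,j}(t)=\psi_j(t)$. For $t\ge\rho$,
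$$
J_{0,j}(t)\ge J(j\rho)+c_jJ(\rho)=\psi_j(\rho)>\psi_j(\gamma).
$$
This proves (H2). It also shows that the convex lower semicontinuous function $\psi_j(\cdot\wedge\gamma)$ lies below $J_{0,j}$. Conversely, $J_{0,j}^{**}$ is nonincreasing and at most $\psi_j$, so it is at most $\psi_j(\cdot\wedge\gamma)$. This proves (H1).

### 6.2. The cell formula

The introduction of [SS] phrases the bulk result as an identity for the cell formula of [BG2]. Let
$$
\phi_N(t)=\frac1N\inf\sum_{j=1}^K\sum_{i=0}^{N-j}J_j(z_{i,j}),
$$
where $z_0,\dots,z_{N-1}$ have mean $t$ and the first and last $K$ of them equal $t$. Under (H0) and (H1), we show that $\phi_N(t)\to W(t)=J_{CB}^{**}(t)$.

If $J_{CB}(t)=+\infty$, both sides are infinite. Otherwise, closing the chain periodically adds the constant $\sum_j(j-1)J_j(t)$ to the sum. So (3) and Jensen's inequality give $\phi_N(t)\ge W(t)-O(1/N)$.

For the converse, set all free strains but one equal to $t\wedge\gamma$, and let the remaining one absorb the excess length. All window means then lie in $[t\wedge\gamma,\infty)$, where the $J_j$ are bounded by (4). All but boundedly many of these means equal $t\wedge\gamma$. Hence $\phi_N(t)\le W(t)+O(1/N)$.

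### 6.3. On lower semicontinuity

We used lower semicontinuity of the potentials only to prove property (b). That property is a weak form of the coercivity estimate [SS, (4.7)], with which the original proof of Theorem 2 begins. So our argument applies whenever that estimate holds. The following example shows that some such condition is needed.

Take $K=2$. Let both potentials be $+\infty$ on $(-\infty,0]$, smooth on $(0,\infty)$, and tend to $0$ at $+\infty$. Choose them as follows.

- $J_1(t)=(t-1)^2-100$ on $(0,4]$, and $J_1$ increases afterwards.
- $J_2(t)=(t-1)^3-1$ on $(0,2]$, and $J_2\ge0$ on $[2,4]$. The minimum of $J_2$ is $-3$, attained at a single point beyond $4$.

Then $J_{0,2}(t)=J_{CB}(t)=t(t-1)^2-101$ on $(0,2]$. On $[2,4]$ we have $J_{0,2}\ge-100$, and beyond $4$ we have $J_{0,2}\ge-3-\frac12(91+100)>-100$. Hypotheses (i)–(viii) of [SS] hold with $\gamma=1$, but the potentials are not lower semicontinuous at $0$.

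Give $\lfloor\sqrt n\rfloor$ consecutive bonds the strain $1/n$. Give all other bonds the common strain $1+O(n^{-1/2})$ required by the boundary condition. Then $E_n$ stays bounded, while the limit has a downward jump.
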